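\documentclass[a4paper,twoside]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{lemm}{Lemma}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{ex}{Example}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\begin{document}
\title{\textbf{The product of currents and distributions under changes of coordinates.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two currents can be multiplied in a chart by mollifying their coefficients
and passing to the limit. Sufficient conditions for the result to be
independent of the chart were known. We give a necessary and sufficient one,
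in terms of scaling along the diagonal. In dimension at least two,
we show that the mere existence of the product in every chart forces its values
to agree. We also prove that the product by Fourier cut-offs, used in the theory
of function spaces, coincides with the product by mollifiers for two or three
factors, and is strictly more general for four or more. Finally, the strict
product of Mikusi\'nski and Hirata--Ogata is preserved by affine changes of
coordinates only.
\end{abstract}

\tableofcontents

\section*{Introduction.}

The oldest way to multiply two singular objects is to smooth them, multiply,
and take a limit. De Rham used it for intersections of currents~\cite{deRham}.
For distributions it led to the \emph{strict product} of Hirata--Ogata and
Mikusi\'nski~\cite{HO,Mik,SI}, to the \emph{model product}~\cite{Kam}, and to
the product defined by association in Colombeau's algebra~\cite{Col}.
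These are compared in Oberguggenberger's monograph~\cite{Ob}.
The theory of Besov and Triebel--Lizorkin spaces relies on another definition,
by Fourier cut-offs, which is the one behind the paraproduct
decomposition~\cite{Joh,RS}. All these products reach beyond H\"ormander's
wave front condition~\cite[Theorem 8.2.10]{Hor}. Unlike that condition, they
use the linear structure of $\R^n$, so it is not clear what they mean on a
manifold.

The known positive results rest on \L ojasiewicz's notion of section of a
distribution~\cite{Loj}, which Itano applied to products~\cite{It}.
Jel\'inek~\cite{Je86} proved that the Colombeau product of two distributions
exists exactly when their symmetrized tensor product has a section on the
diagonal. This is also equivalent to the existence of the model product,
see~\cite{Wa,Ob}, and it is an invariant condition. Currents are harder,
because a change of chart mixes their coefficients, and the wedge product may
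converge only thanks to cancellations between them. In~\cite{Je05}, Jel\'inek
identified the Colombeau product of currents with a generalization of Itano's
product and found sufficient conditions for its invariance under
diffeomorphisms. To our knowledge, no necessary and sufficient condition has been
given. For the product by Fourier cut-offs, Johnsen~\cite{Joh} proved a
localization property and the agreement with the classical products. We know of
no result deciding whether it is the model product, or whether it is invariant.
The present paper answers these questions.

\subsection*{Main results.}

A current of degree $p$ is a $p$-form with distributional coefficients.
We write $\rho_\eps=\eps^{-n}\rho(\cdot/\eps)$.

\begin{defi}\label{def:product}
Let $T,S$ be currents on a manifold $M$ of dimension $n$. Their product
\emph{exists and equals $W$ in a given chart} if
$$(T*\rho_\eps)\wedge(S*\rho_\eps)\longrightarrow W\qquad(\eps\to0)$$
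for every $\rho\in\D(\R^n)$ of integral $1$. The convolution acts on the
coefficients in that chart.
\end{defi}

Let $I$ be a submanifold, given by $\{h=0\}$ in local coordinates $(z,h)$.
Put $E_\eps(z,h)=(z,\eps h)$ and $\pi(z,h)=z$.

\begin{defi}\label{def:trace}
A current $G$ defined near $I$ \emph{has the trace $W$ on $I$} if
$E_\eps^*G\to\pi^*W$ as $\eps\to0$.
\end{defi}

This does not depend on the coordinates (Lemma~\ref{lem:conj}). In degree $0$
it is \L ojasiewicz's section. On $M\times M$, let $\iota(x,x')=(x',x)$ and
$T\boxtimes S=\mathrm{pr}_1^*T\wedge\mathrm{pr}_2^*S$, and set
$$\K=\tfrac12\bigl(T\boxtimes S+\iota^*(T\boxtimes S)\bigr).$$
For a smooth map $f=(f_1,\dots,f_n)$ with values in $\R^n$, we define
$$\bar f_a(x,x')=\tfrac12\bigl(f_a(x')-f_a(x)\bigr),\qquad
\Omega_f=d\bar f_1\wedge\dots\wedge d\bar f_n .$$
Our main result is proved in section~\ref{sec:currents}. We leave aside
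degrees with $p+q>n$, for which the product is trivially zero.

\begin{thm}\label{thm:main}
Let $T,S,W$ be currents of degrees $p$, $q$ and $p+q\leqslant n$.
The following are equivalent.
\begin{enumerate}
\item[(i)] In every chart, the product of $T$ and $S$ exists and equals $W$.
\item[(ii)] Near each point of the diagonal, $\K=\K'+Z$, where $\K'$ has the
trace $W$ on the diagonal, and $Z$ is supported on the diagonal and satisfies
$Z\wedge\Omega_f=0$ for all $f$.
\end{enumerate}
If $n\geqslant2$ and the product exists in every chart, then its values in the
different charts automatically agree, so that (i) and (ii) hold for some $W$.
\end{thm}

The substance of the theorem is the necessity of (ii) and the last assertion.
The product in one chart sees only the part of $\K$ free of differentials
$dh$, but the other charts together control all of $\K$ off the diagonal.
Examples show that existence in one chart is not enough, that $Z$ cannot be
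omitted, and that the last assertion fails for $n=1$. For currents with measure
coefficients, the condition on $Z$ only involves common atoms. For strongly
positive closed currents on a compact K\"ahler manifold, (i) turns out to be
equivalent to the existence of the Dinh--Sibony product~\cite{DS,DNV}.

The next result shows that Theorem~\ref{thm:main} does not depend on our choice
of regularization. Let $\mathcal A_N$ be the set of $\rho\in\D(\R^n)$ of
integral $1$ whose moments of orders $1,\dots,N$ vanish. For distributions
$u_1,\dots,u_m,w$ on an open subset of $\R^n$, with $m\geqslant2$, put
$P_\eps(\rho)=\prod_i(u_i*\rho_\eps)$ and consider four conditions.
\begin{enumerate}
\item[(T)] The symmetrization of $u_1\otimes\dots\otimes u_m$ has the trace $w$
on the diagonal $\{x_1=\dots=x_m\}$.
\item[(M)] \emph{Model product.} $P_\eps(\rho)\to w$ in $\D'$ for all
$\rho\in\mathcal A_0$.
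\item[(C)] \emph{Colombeau product.} For each test function $\varphi$ there is
an $N$ such that $\pair{P_\eps(\rho)}{\varphi}\to\pair w\varphi$ for all
$\rho\in\mathcal A_N$.
\item[(F)] \emph{Product by Fourier cut-offs.} $P_{2^{-k}}(\rho)\to w$ in $\D'$
as $k\to\infty$, whenever $\widehat\rho\in\D(\R^n)$ equals $1$ near $0$.
\end{enumerate}
In (F), the $u_i$ are either tempered, or first multiplied by a cut-off equal
to $1$ near the support of the test function. The choice of this cut-off is
irrelevant. For $m=2$, (F) defines Johnsen's product $\pi(u_1,u_2)$.

\begin{thm}\label{thm:compare}
For every $m$ we have
$\mathrm{(T)}\Leftrightarrow\mathrm{(M)}\Rightarrow\mathrm{(C)}\Rightarrow\mathrm{(F)}$.
For $m=2,3$ the four conditions are equivalent. In particular, the product
of two or three distributions by Fourier cut-offs is invariant under
diffeomorphisms. For every $m\geqslant4$, neither of the last two implications
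can be reversed.
\end{thm}

For $m=2$, the equivalence of (T), (M) and (C) is the known result recalled
above.

A \emph{delta sequence} is a sequence $\rho_k\in\D(\R^n)$ of integral $1$,
bounded in $L^1$, with supports shrinking to $\{0\}$. The \emph{strict product}
of $u,v$ exists if $(u*\rho_k)(v*\rho_k')$ converges in $\D'$ for all delta
sequences $(\rho_k),(\rho'_k)$. The \emph{Fourier product} is defined locally by
the absolutely convergent convolution of $\widehat{\varphi u}$ and
$\widehat{\varphi v}$~\cite[IX.10]{ReS}, see also~\cite{Amb}. Its existence
implies that of the strict product~\cite[\S7]{Ob}. Affine maps preserve both
products. In section~\ref{sec:strict} we show that no other map does.

\begin{thm}\label{thm:strict}
Let $\kappa:U\to V$ be a diffeomorphism of connected open subsets of $\R^n$
which is not affine. There are $u,v\in\mathcal E'(U)$, lying in $H^{-s}$ for all
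$s>0$, whose Fourier product and strict product exist, and such that for
$\tilde u=u\circ\kappa^{-1}$, $\tilde v=v\circ\kappa^{-1}$ the sequence
$(\tilde u*\rho_k)(\tilde v*\rho_k)$ is unbounded in $\D'(V)$ for some delta
sequence $\rho_k\geqslant0$.
\end{thm}

For the Fourier product alone, such rigidity is to be expected from the theorem
of Beurling and Helson~\cite{BH}. Here even the weakest form of the strict
product is lost.

\section{Scaling along a submanifold.}\label{sec:scaling}

\paragraph{Conventions.}
We write $G_\eps=E_\eps^*G$ when $G$ is a current near $\{h=0\}$. On any compact
set, $G_\eps$ is defined for $\eps$ small. Our families of distributions are
either sequences or continuous in $\eps>0$, so the Banach--Steinhaus theorem
applies to them. We use three of its standard consequences.
\begin{enumerate}
\item[(B1)] If $G_\eps\to G_0$ in $\D'$ and $F_\eps\to F_0$ in $\D$, then
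$\pair{G_\eps}{F_\eps}\to\pair{G_0}{F_0}$.
\item[(B2)] If $G_\eps\to0$, then for each compact set $L$ there are $N$ and
$\delta(\eps)\to0$ such that
$|\pair{G_\eps}F|\leqslant\delta(\eps)\|F\|_{C^N}$ for $\supp F\subset L$.
\item[(B3)] On a product of open sets, it is enough to test convergence on
tensor products of test functions.
\end{enumerate}
For (B3), one applies the theorem to multilinear forms and expands a general
test function in a Fourier series.

The two lemmas of this section are variants of results of Dang~\cite{Dang}:
the smooth conjugation of scaling flows, and the extension of weakly
homogeneous distributions, which goes back to Meyer~\cite{Mey}. We include
the short proofs.

\subsection{Change of coordinates.}

\begin{lemm}\label{lem:conj}
Let $\Psi=(A,B)$ be a diffeomorphism from a neighborhood of $U\times\{0\}$ to a
neighborhood of $U'\times\{0\}$, mapping $U\times\{0\}$ onto $U'\times\{0\}$.
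Put $\Psi_0(z,h)=(A(z,0),\partial_hB(z,0)h)$. If $\eps^{-k}G_\eps\to G_0$, then
$\eps^{-k}(\Psi^*G)_\eps\to\Psi_0^*G_0$. In particular the trace does not depend
on the coordinates.
\end{lemm}

\begin{proof}
Since $B(z,0)=0$, the map $\Psi_\eps=E_\eps^{-1}\circ\Psi\circ E_\eps$ is
$$\Psi_\eps(z,h)=\Bigl(A(z,\eps h),\int_0^1\partial_hB(z,t\eps h)h\,dt\Bigr).$$
It tends to $\Psi_0$ in $C^\infty$ on compact sets, and the same holds for the
inverses. Now $(\Psi^*G)_\eps=\Psi_\eps^*G_\eps$, and (B1) gives the
convergence. Finally $\Psi_0^*\pi^*W=\pi^*A(\cdot,0)^*W$.
\end{proof}

\subsection{Extension across the submanifold.}

\begin{lemm}\label{lem:ext}
Let $G$ be a distribution on $V\times\{|h|<h_0\}\subset V\times\R^n$ such that
$\eps^kG(z,\eps h)\to0$ in $\D'(V\times(\R^n\setminus0))$. Assume that $k<n$, or
that $k=n$ and $G$ is odd in $h$. Let $\chi\in\D(\{|h|<h_0\})$ be even and equal
to $1$ near $0$. Then
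$$G'=\lim_{j\to\infty}\bigl(1-\chi(2^jh)\bigr)G$$
exists, and $\eps^kG'(z,\eps h)\to0$ in $\D'(V\times\R^n)$.
\end{lemm}

\begin{proof}
Put $\beta(h)=\chi(h)-\chi(2h)$. We must sum the series
$G'=(1-\chi)G+\sum_{j\geqslant0}\beta(2^jh)G$. For a test function $F$ and
$t_j=2^{-j}/\eps$, we have
$$\eps^{k-n}\pair{\beta(2^jh)G}{F(z,h/\eps)}
=t_j^{\,n-k}\pair{2^{-jk}G(z,2^{-j}h)}{\beta(h)F(z,t_jh)}.$$
This vanishes unless $t_j\leqslant C$. By (B2) it is
$O(\delta_jt_j^{\,n-k})$, where $\delta_j\to0$. If $G$ is odd, we may replace
$F$ by its odd part in $h$, which gains a factor $t_j$. In both cases we get
$O(\delta_jt_j)$.

Taking $\eps=1$ shows that the series converges. For $\eps$ small, the term
$(1-\chi)G$ does not contribute, and the sum is
$O\bigl(\sup\{\delta_j:2^{-j}\leqslant C\eps\}\bigr)$, which tends to $0$.
\end{proof}

\section{The comparison of regularizations.}\label{sec:compare}

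\paragraph{Formulation in terms of kernels.}
For currents we will need sums of products, so we work with an arbitrary
symmetric distribution $K(x_1,\dots,x_m)$. For $\Theta\in\mathcal S(\R^{mn})$ set
$$R_\eps\Theta(x)=\Bigl\langle K(y),\,\eps^{-mn}
\Theta\Bigl(\frac{x-y_1}\eps,\dots,\frac{x-y_m}\eps\Bigr)\Bigr\rangle .$$
If $K$ is the symmetrization of $u_1\otimes\dots\otimes u_m$, then
$P_\eps(\rho)=R_\eps(\rho^{\otimes m})$. Thus (T), (M), (C) and (F) make sense
for $K$.

If $K$ is tempered and vanishes on $V^m$, the rapid decay of $\Theta$ shows that
$R_\eps\Theta\to0$ locally uniformly on $V$. Hence the four conditions are
local, and we may multiply $K$ by a cut-off $\chi^{\otimes m}$. From now on
$K$ has compact support and order $\nu$, and the conditions are understood
on an open set $V\subset\R^n$.

\begin{thm}\label{thm:kernel}
For every symmetric $K$ we have
$\mathrm{(T)}\Leftrightarrow\mathrm{(M)}\Rightarrow\mathrm{(C)}\Rightarrow\mathrm{(F)}$.
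If $m\leqslant3$, then $\mathrm{(F)}\Rightarrow\mathrm{(T)}$.
\end{thm}

Put $d=(m-1)n$ and $K^\eps(x,h)=K(x,x-\eps h_2,\dots,x-\eps h_m)$.
Condition (T) says that $K^\eps\to w\otimes1$ in $\D'(V\times\R^d)$. For
$\eps\leqslant1$ we always have
\begin{equation}\label{eq:poly}
|\pair{K^\eps}F|\leqslant C\eps^{-\nu-d}\|F\|_{C^\nu}.
\end{equation}

\paragraph{Polarization.}
Suppose that $\pair{R_\eps(\rho^{\otimes m})}\varphi\to c$ for all $\rho$ of
integral $1$ in some vector space containing such elements. By homogeneity, the
limit is $c(\int\rho)^m$ whenever $\int\rho\neq0$. By Lagrange interpolation
along lines, this holds for all $\rho$ in the space. Since $K$ is symmetric,
polarization then gives
\begin{equation}\label{eq:polar}
\pair{R_\eps(\rho_1\otimes\dots\otimes\rho_m)}\varphi\longrightarrow
c\prod_i\int\rho_i .
\end{equation}

\subsection{The implications valid for any number of factors.}

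For $\Theta\in\D(\R^{mn})$, a change of variables gives
$\pair{R_\eps\Theta}\varphi=\pair{K^\eps}{F_\eps}$, where
$$F_\eps(x,h)=\int\varphi(x+\eps t)\,\Theta(t,t+h_2,\dots,t+h_m)\,dt .$$
These functions converge in $\D(V\times\R^d)$. Hence (T) implies (M), by (B1).

Assume (M). By \eqref{eq:polar} and (B3), we have
$R_\eps\Theta\to w\int\Theta$ for all $\Theta\in\D(\R^{mn})$. Given
$\theta\in\D(\R^d)$, pick $\tau\in\mathcal A_{\nu+d}$ and define $\Theta$ by
$\Theta(t,t+h_2,\dots,t+h_m)=\tau(t)\theta(h)$. Taylor's formula gives
$F_\eps=\varphi\otimes\theta+O(\eps^{\nu+d+1})$ in $C^\nu$. By \eqref{eq:poly},
$$\pair{K^\eps}{\varphi\otimes\theta}\longrightarrow\pair w\varphi\int\theta,$$
and (T) follows from (B3).

It is clear that (M) implies (C). Assume (C), and fix $\varphi$ and the
corresponding $N$. Then \eqref{eq:polar} holds, with $c=\pair w\varphi$, for all
$\rho_i\in\D$ whose moments of orders $1,\dots,N$ vanish. By
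Lemma~\ref{lem:tails} of the appendix, it holds for all $\rho_i\in\mathcal S$
with this property. These include the functions in (F).

\subsection{Two and three factors.}

\begin{proof}[Proof that (F) implies (T) for $m\leqslant3$]
Write $\xi=(\xi_1,\xi')=(\xi_1,\dots,\xi_m)$ and $\sigma=\xi_1+\dots+\xi_m$.
For a symbol $a(\xi)$ and $\varphi\in\D(V)$, set
$$B_\eps(\varphi,a)=(2\pi)^{-mn}\int\widehat K(\xi)\,a(\eps\xi)\,
\widehat\varphi(-\sigma)\,d\xi .$$
Then $\pair{R_\eps\Theta}\varphi=B_\eps(\varphi,\widehat\Theta)$ and
$\pair{K^\eps}{\varphi\otimes\theta}=B_\eps(\varphi,1\otimes\widehat\theta)$.
By (F) and \eqref{eq:polar}, for all $\psi_i\in\D(\R^n)$ constant near $0$,
\begin{equation}\label{eq:F}
B_{2^{-k}}(\varphi,\psi_1\otimes\dots\otimes\psi_m)\longrightarrow
\pair w\varphi\prod_i\psi_i(0).
\end{equation}

Call $a$ \emph{negligible} if $B_{2^{-k}}(\varphi,a)\to0$ for all $\varphi$.
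We use two rules.
\begin{enumerate}
\item[(N1)] If $a$ is negligible, so is $\sigma^\alpha a$. Indeed
$B_\eps(\varphi,\sigma^\alpha a)=\eps^{|\alpha|}B_\eps((i\partial)^\alpha\varphi,a)$.
\item[(N2)] Suppose that $|a|\leqslant C|\sigma|^N$ with $N>\nu+d$, and that $a$
is supported in $\{|\xi|\leqslant C(1+|\sigma|)\}$. Then $a$ is negligible.
Indeed $|\widehat K(\xi)|\leqslant C(1+|\xi|)^\nu$, and integrating in the
variables $(\sigma,\xi')$ gives $B_\eps(\varphi,a)=O(\eps^{N-\nu-d})$.
\end{enumerate}

\textbf{Step 1. Removing one cut-off.}
Given $\psi_2,\dots,\psi_m$, choose $\psi_1$ equal to $1$ on a ball so large
that $(1-\psi_1)\otimes\psi_2\otimes\dots\otimes\psi_m$ vanishes for
$|\sigma|\leqslant1$. This symbol satisfies (N2). So \eqref{eq:F} remains true
with $\psi_1$ replaced by the constant $1$.

Let $p_i$ be the projection which forgets $\xi_i$. It follows from (B3) that
$c\circ p_1$ is negligible for every $c\in\D((\R^n\setminus0)^{m-1})$. By the
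symmetry of $K$, so is $c\circ p_i$ for every $i$.

\textbf{Step 2. The symbol $1\otimes b$ is negligible for all
$b\in\D(\R^d\setminus0)$.}
For $m=2$ this is Step 1. Let $m=3$, and identify $\R^d$ with $\{\sigma=0\}$ by
means of $\xi'$. A nonzero point of $\{\sigma=0\}$ has at most one vanishing
component $\xi_j$. This is the only place where we use $m\leqslant3$. By a
partition of unity, we may therefore assume that $b$ is supported in one of
the sets $O_i=\{\xi_j\neq0\text{ for all }j\neq i\}$.

The case $i=1$ is Step 1, and the cases $i=2,3$ are alike. For $i=2$, we expand
$$b(\xi_2,\xi_3)=b(\sigma-\xi_1-\xi_3,\xi_3)
=\sum_{|\alpha|<N}\frac{\sigma^\alpha}{\alpha!}
(\partial_{\xi_2}^\alpha b)(-\xi_1-\xi_3,\xi_3)+r_N(\xi).$$
Each term of the sum has the form $\sigma^\alpha\,(c\circ p_2)$ with
$c\in\D((\R^n\setminus0)^2)$, so it is negligible by (N1). For $N$ large, the
remainder $r_N$ satisfies (N2).

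\textbf{Step 3. Summation over the scales.}
Fix $\varphi$ and put $L_\eps(b)=B_\eps(\varphi,1\otimes b)$. We have
$L_\eps(b)=\int g(\xi')b(\eps\xi')\,d\xi'$, where $g$ is continuous and of
polynomial growth. Take a dyadic partition of unity
$1=\beta_0+\sum_{j\geqslant1}\beta(2^{-j}\cdot)$ with
$\beta_0\in\D(\R^d)$ and $\beta\in\D(\R^d\setminus0)$. By Step 2 and (B2),
there are $N$ and $\delta_j\to0$ such that
$|L_{2^{-j}}(\beta b)|\leqslant\delta_j\|\beta b\|_{C^N}$.

If $b\in\mathcal S$ and $b(0)=0$, then
$\|\beta\,b(t\cdot)\|_{C^N}\leqslant C\min(t,t^{-1})$. Hence
$$|L_\eps(b)|\leqslant C\eps+C\sum_{j\geqslant1}\delta_j
\min\bigl(2^j\eps,(2^j\eps)^{-1}\bigr).$$
This tends to $0$ as $\eps\to0$ through all real values, uniformly for such $b$
in a bounded subset of $\mathcal S$.

Step 1 provides $b_0\in\D(\R^d)$ with $b_0(0)=1$ and
$L_{2^{-k}}(b_0)\to\pair w\varphi$. For $\eps=t2^{-k}$ with $1\leqslant t<2$,
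$$L_\eps(b_0)-L_{2^{-k}}(b_0)=L_{2^{-k}}\bigl(b_0(t\cdot)-b_0\bigr)\longrightarrow0 .$$
So $L_\eps(b)\to b(0)\pair w\varphi$ for every $b\in\mathcal S$. Taking
$b=\widehat\theta$ and using (B3), we obtain (T).
\end{proof}

\subsection{Four factors or more.}

The next proposition completes the proof of Theorem~\ref{thm:compare}. For
$m>4$, it suffices to add factors equal to $1$. Let $x$ denote the first
coordinate of $\R^n$, and put $\mu_j=2^{2^j}$. With sums over $j\geqslant4$,
define the tempered distributions
\begin{align*}
u_1&=\sum_j(e^{i\mu_jx}+e^{2i\mu_jx}),&
u_2&=\sum_j(e^{3i\mu_jx}-e^{2i\mu_jx}),\\
u_3&=\sum_je^{ij\mu_jx},&
u_4&=\sum_jc_j\,e^{-i(j+4)\mu_jx}.
\end{align*}

\begin{prop}\label{prop:four}
If $c_j=j^3$, then (C) holds for some $w$ and (M) holds for none.
If $c_j=2^j$, then (F) holds for some $w$ and (C) holds for none.
\end{prop}

\begin{proof}
Put $\psi(t)=\widehat\rho(t,0,\dots,0)$ and expand $P_\eps(\rho)$. Consider a
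term whose largest index is $J$. Its frequency is an integer multiple of
$\mu_J$, up to an error at most $(2J+9)\mu_{J-1}\leqslant\mu_J/2$. The integer
vanishes only if all four indices equal $J$ and the frequencies taken from
$u_1$ and $u_2$ add up to $4\mu_J$.

All the other terms have frequency at least $\mu_J/2$ in modulus and amplitude
$O(\mu_J)$, and there are $O(J^3)$ of them for each $J$. By dominated
convergence, their sum tends in $\D'$ to a distribution $w$ independent of
$\rho$. What remains is the constant
$$Q_\eps=\sum_jc_j\,A(\eps\mu_j)\,\psi(\eps j\mu_j)\,\psi(-\eps(j+4)\mu_j),
\qquad A(t)=\psi(t)\psi(3t)-\psi(2t)^2 .$$
Each of its terms tends to $0$ with $\eps$.

Suppose that $\psi=1$ on $[-\delta,\delta]$ and $\supp\psi\subset[-R,R]$. The
$j$-th term vanishes unless $\eps\mu_j>\delta/3$ and $\eps j\mu_j\leqslant R$,
which forces $j<3R/\delta$. Thus $Q_\eps\to0$, and (F) holds in both cases.

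If $\rho\in\mathcal A_4$, then $|A(t)|\leqslant C|t|^5$ and
$|\psi(t)|\leqslant C|t|^{-5}$. The $j$-th term is then $O(c_jj^{-5})$,
uniformly in $\eps$. For $c_j=j^3$ this is summable, so (C) holds.

Finally, suppose that $\psi(t)=1+\gamma t^s+O(t^{s+1})$ with $s\geqslant2$ and
$\gamma\neq0$. After rescaling $\rho$ we may assume $\psi(\pm1)\neq0$. Then
$A(t)\sim\gamma(1+3^s-2^{s+1})t^s$, and this coefficient is nonzero by strict
convexity of $t^s$. Take $\eps=(J\mu_J)^{-1}$. The terms with $j<J$ are
$O(\mu_j(\mu_j/\mu_J)^2)=O(\mu_{J-1}^{-1})$, and those with $j>J$ are
$O(\mu_j(\mu_J/\mu_j)^4)=O(\mu_j^{-1})$. Their sum tends to $0$. The $J$-th term
is asymptotic to a nonzero multiple of $c_JJ^{-s}$.

For $c_j=j^3$, an even $\rho\geqslant0$ has $s=2$ and makes $Q_\eps$ unbounded,
so (M) fails. For $c_j=2^j$, any value of $s$ makes $Q_\eps$ unbounded. Every
$\mathcal A_N$ with $N\geqslant1$ contains a $\rho$ with $s=N+1$, so (C) fails
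for test functions of nonzero integral.
\end{proof}

\section{The exterior product of currents.}\label{sec:currents}

\subsection{The product in a chart as a scaling limit.}

Fix a reference chart. Near the diagonal we use the coordinates $(z,h)$ given by
$(x,x')=(z-h,z+h)$. In them, $\iota(z,h)=(z,-h)$. We write
$$\K=\sum_{A\subset\{1,\dots,n\}}K_A(z,h)\wedge dh^A,\qquad
\K_\eps=\sum_A\eps^{|A|}K_A(z,\eps h)\wedge dh^A,$$
where $K_A$ is a form of degree $p+q-|A|$ in the $dz$ alone. We abbreviate
$dh=dh^1\wedge\dots\wedge dh^n$.

The coefficients of $K_\emptyset$ are the symmetrizations of the kernels
$\sum\pm T_I\otimes S_J$ which appear in the wedge product. By
Theorem~\ref{thm:kernel} with $m=2$ and Lemma~\ref{lem:conj}, the product exists
and equals $W$ in the reference chart if and only if
\begin{equation}\label{eq:chart}
K_\emptyset(z,\eps h)\longrightarrow\pi^*W .
\end{equation}
The same theorem shows that Colombeau's definition and the definition by Fourier
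cut-offs also lead to \eqref{eq:chart}.

We can read the product in any other chart from the reference one.

\begin{lemm}\label{lem:other}
Let $\kappa$ be a chart on an open subset of the reference chart, and put
$\Omega^0_\kappa=\bigwedge_{a}d\bigl(\kappa_a'(z)h\bigr)$. The product exists
and equals $W$ in the chart $\kappa$ if and only if
$$\eps^{-n}(\K\wedge\Omega_\kappa)_\eps\longrightarrow\pi^*W\wedge\Omega_\kappa^0 .$$
\end{lemm}

\begin{proof}
If $\kappa$ is the reference chart, then $\Omega_\kappa=\Omega^0_\kappa=dh$, the
left side is $K_\emptyset(z,\eps h)\wedge dh$, and the claim is
\eqref{eq:chart}. In general, let $\Psi$ be the change from $(z,h)$ to the
corresponding coordinates attached to $\kappa$. Then
$\Psi_0(z,h)=(\kappa(z),\kappa'(z)h)$, and we apply Lemma~\ref{lem:conj} to
$\Psi$ and $\Psi^{-1}$, with $k=n$.
\end{proof}

The form $\Omega_f$ is multilinear in $f_1,\dots,f_n$. Hence $\Omega_{x+tf}$ is
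a polynomial of degree at most $n$ in $t$, and its coefficient of $t^n$ is
$\Omega_f$. On a relatively compact ball of the reference chart, $x+tf$ is a
chart for all small $t$. By Lagrange interpolation:
\begin{equation}\label{eq:span}
\text{$\Omega_f$ is a linear combination of the $\Omega_\kappa$ for $n+1$ charts
$\kappa=x+tf$.}
\end{equation}

\subsection{Proof of the main theorem.}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume (ii), and take any chart as the reference one. The equation
$Z\wedge dh=0$ says that $K_\emptyset=K'_\emptyset$. Since $\K'$ has the trace
$W$, we get \eqref{eq:chart}. This proves (i).

Conversely, assume that the product exists in every chart $\kappa$, with value
$W_\kappa$. Assume also that $n\geqslant2$, or that the $W_\kappa$ agree. We work
on a ball $V$, relatively compact in the reference chart, and write $W$ for the
value in that chart.

\textbf{Step 1. Quadratic charts.}
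If $f$ is a polynomial map of degree at most $2$, then $\bar f=f'(z)h$ exactly.
Hence $\Omega_f=\Omega_f^0$ and $(\Omega_f)_\eps=\eps^n\Omega_f$. For a chart
$\kappa$ of this kind, Lemma~\ref{lem:other} reads
\begin{equation}\label{eq:quad}
\K_\eps\wedge\Omega_\kappa\longrightarrow\pi^*W_\kappa\wedge\Omega_\kappa .
\end{equation}
For a current $Y$, let $[Y]$ be the form in the $dz$ such that $Y-[Y]\wedge dh$
has fewer than $n$ factors $dh^a$ in each term. The current
$[\pi^*W_\kappa\wedge\Omega_\kappa]=\det\kappa'(z)\,W_\kappa(z)$ does not depend
on $h$. By \eqref{eq:span}, for every $f$ of degree at most $2$, the family
$[\K_\eps\wedge\Omega_f]$ converges to a current independent of $h$.

For a linear form $\ell$ we have $\bar\ell=\ell(h)$ and
$\overline{\ell^2/2}=\ell(z)\ell(h)$. Therefore
$$\omega_\ell:=\ell(h)\,d\ell(z)=d\bigl(\overline{\ell^2/2}\bigr)-\ell(z)\,d\bar\ell .$$
Let $|A|=k\geqslant1$, and let $\ell_1,\dots,\ell_k$ be linear forms. Then
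$$\omega=\omega_{\ell_1}\wedge\dots\wedge\omega_{\ell_k}\wedge dh^{A^c}$$
is a combination of forms $\Omega_f$ with $\deg f\leqslant2$, and the
coefficients depend only on $z$. Only $K_A$ contributes to
$[\K_\eps\wedge\omega]$. We conclude that
\begin{equation}\label{eq:key}
\ell_1(h)\cdots\ell_k(h)\;\eps^kK_A(z,\eps h)\wedge
d\ell_1(z)\wedge\dots\wedge d\ell_k(z)\longrightarrow W_{A,\ell}(z)
\end{equation}
in $\D'(V\times\R^n)$, with a limit independent of $h$.

\textbf{Step 2. For $A\neq\emptyset$, we have $\eps^{|A|}K_A(z,\eps h)\to0$ on
$\{h\neq0\}$.}
Near a given point $h\neq0$, choose a basis of linear forms none of which
vanishes there. Since $p+q\leqslant n$, a form of degree $p+q-k$ in $n$
variables is determined by its products with all $k$-forms. So \eqref{eq:key}
shows that $\eps^kK_A(z,\eps h)$ converges on $\{h\neq0\}$. Its limit $G_A$ is
locally a linear combination of the coefficients of the currents
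$W_{A,\ell}(z)/\bigl(\ell_1(h)\cdots\ell_k(h)\bigr)$. In particular $G_A$ is a
smooth function of $h\neq0$ with values in the currents on $V$. It remains to
prove that all the $W_{A,\ell}$ vanish.

For arbitrary $\ell_1,\dots,\ell_k$ and every $h\neq0$, we have
$$\ell_1(h)\cdots\ell_k(h)\;G_A(z,h)\wedge d\ell_1(z)\wedge\dots\wedge d\ell_k(z)
=W_{A,\ell}(z).$$
If $n\geqslant2$, we evaluate this at a point $h\neq0$ with $\ell_1(h)=0$ and
get $W_{A,\ell}=0$. If instead the $W_\kappa$ agree, then \eqref{eq:quad} and
\eqref{eq:span} give $W_{A,\ell}=\pm[\pi^*W\wedge\omega]$. This is zero because
$\omega$ contains only $n-k$ factors $dh^a$.

\textbf{Step 3. Construction of $\K'$.}
We apply Lemma~\ref{lem:ext} with $k=0$ to the coefficients of
$K_\emptyset-\pi^*W$, and with $k=|A|$ to those of $K_A$ for $0<|A|<n$.

The case $|A|=n$ occurs only for $p+q=n$. If $g(z,h)$ is the coefficient of
$dz^1\wedge\dots\wedge dz^n$ in $T\boxtimes S$, then the coefficient of $dh$ is
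$(-1)^pg$. Hence
$$K_A=\tfrac12(-1)^p\bigl(g(z,h)+(-1)^ng(z,-h)\bigr).$$
If $n$ is odd, $K_A$ is odd in $h$, and the lemma applies with $k=n$. If $n$ is
even, $K_A$ is the coefficient of $K_\emptyset$ up to a sign. Then
$\eps K_A(z,\eps h)\to0$, and the lemma applies with $k=1<n$.

Altogether, the limit
\begin{equation}\label{eq:Kprime}
\K'=\lim_{j\to\infty}\bigl(1-\chi(2^jh)\bigr)\K
\end{equation}
exists near the diagonal of $V$ and has the trace $W$. The current $Z=\K-\K'$ is
supported on the diagonal.

\textbf{Step 4. The diagonal term.}
Let $\kappa$ be any chart on an open subset of $V$, and use the coordinates
$(z,h)$ attached to it. By Lemma~\ref{lem:conj}, $\K'$ still has the trace $W$.
By \eqref{eq:chart} in this chart,
$$Z_\emptyset(z,\eps h)\longrightarrow\pi^*(W_\kappa-W).$$
The left side is supported on $\{h=0\}$, so $W_\kappa=W$. This proves the last
assertion of the theorem.

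Locally, $Z_\emptyset$ is a finite sum
$\sum_\alpha g_\alpha(z)\,\partial^\alpha\delta(h)$, and scaling multiplies its
terms by $\eps^{-n-|\alpha|}$. The convergence therefore forces
$Z_\emptyset=0$, that is, $Z\wedge\Omega_\kappa=0$. By \eqref{eq:span},
$Z\wedge\Omega_f=0$ for every smooth $f$. This is (ii).
\end{proof}

\subsection{Sharpness of the statement.}

\begin{ex}[One chart is not enough]
In $\R^2$, take $T=\delta(x^1)\,dx^1$ and $S=\delta'(x^1)\,dx^1$. The product is
zero in the standard chart. But
$\K=c\,\delta(z^1)\delta'(h^1)\,dz^1\wedge dh^1$ with $c\neq0$, so
$\K_\eps=\eps^{-1}\K$ diverges even on $\{h\neq0\}$. Hence there is a chart in
which the product does not exist.
\end{ex}

\begin{ex}[The term $Z$ is needed]
In $\R^4$, take $T=S=\delta(x)\,dx^1\wedge dx^2$. In every chart, $T$ is a Dirac
mass times a constant decomposable $2$-form, so the product is zero. Here
$\K\neq0$ is supported on the diagonal and $\K_\eps=\eps^{-2}\K$, so $\K$ has no
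trace.
\end{ex}

\begin{ex}[Dimension one]
In $\R$, take $T=\mathrm{vp}\frac1x$ and $S=\delta(x)\,dx$. In a chart $y$
centered at $0$, the current $T$ is a multiple of $\mathrm{vp}\frac1y$ plus a
smooth function, and $S$ is a multiple of $\delta(y)\,dy$. The classical model
product $\delta\cdot\mathrm{vp}\frac1y=-\frac12\delta'$, see~\cite{Ob}, shows
that the product exists in every chart. On $\{h\neq0\}$, the coefficient of $dh$
in $\K_\eps$ tends to $-\delta(z)/(2h)\neq0$. So (ii) fails, and the values in
the various charts do not agree.
\end{ex}

\subsection{Currents of order zero.}

Let $\Delta$ be the diagonal. For a current $T$ with measure coefficients,
$T\{a\}$ denotes its atom at the point $a$. In a chart, it is a constant form.

\begin{coro}\label{cor:measure}
Let $T,S$ have measure coefficients, with $p+q\leqslant n$. Their product exists
and equals $W$ in every chart if and only if
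$\mathbf 1_{(M\times M)\setminus\Delta}\,\K$ has the trace $W$ and
$T\{a\}\wedge S\{a\}=0$ for every $a\in M$.
\end{coro}

\begin{proof}
By dominated convergence, \eqref{eq:Kprime} gives
$\K'=\mathbf 1_{(M\times M)\setminus\Delta}\,\K$ and $Z=\mathbf 1_\Delta\K$. At
the points of $\Delta$ we have $\Omega_f=\det f'(z)\,dh$. So the condition on
$Z$ reduces to $Z_\emptyset=0$. By Fubini's theorem, $Z_\emptyset$ is the sum of
the point masses $T\{a\}\wedge S\{a\}$ at the points $(a,a)$.
\end{proof}

\begin{coro}\label{cor:DS}
Let $T,S$ be strongly positive closed currents of bidegrees $(p,p)$ and $(q,q)$
on a complex manifold $M$, with $p+q\leqslant\dim_{\mathbb C}M$. Their product
exists in every smooth chart if and only if $T\boxtimes S$ has a trace on the
diagonal. The product is then equal to this trace.
\end{coro}

On a compact K\"ahler manifold, this condition says that $T\boxtimes S$ has a
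unique tangent current along the diagonal and that it is a pull-back. This is
the condition under which the Dinh--Sibony product is defined~\cite{DS,DNV}.

\begin{proof}
If $T\boxtimes S$ has the trace $W$, so has $\K$ by Lemma~\ref{lem:conj}, and
Theorem~\ref{thm:main} applies with $Z=0$.

Conversely, suppose that the product exists in every chart. The real dimension
is at least $2$, so its values agree. A positive closed current of non-maximal
degree has no atoms. Hence $\K$ has a trace $W$ by Corollary~\ref{cor:measure}.
In a holomorphic chart, the currents $(T\boxtimes S)_\eps$ are strongly positive
and closed, and
$(T\boxtimes S)_\eps+\iota^*(T\boxtimes S)_\eps\to2\pi^*W$. So their masses are
locally bounded.

Let $Y$ be a limit point. Then $Y+\iota^*Y=2\pi^*W$. The coefficients of $Y$
form a positive semidefinite matrix of measures. Its diagonal entries involving
some $dh^a$ vanish, hence so do all its entries involving some $dh^a$ or
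$d\bar h^a$. Being closed, $Y$ is then independent of $h$. Thus
$Y=\iota^*Y=\pi^*W$.
\end{proof}

\section{The strict product determines the affine structure.}\label{sec:strict}

We use non-stationary phase in the following
form~\cite[Theorem 7.7.1]{Hor}. If $F$ ranges over a bounded subset of $\D$, and
the real function $P$ over a bounded subset of $C^\infty$ with
$|\nabla P|\geqslant c>0$ on $\supp F$, then
$\int Fe^{i\Lambda P}=O(|\Lambda|^{-N})$ uniformly, for every $N$.

\begin{proof}[Proof of Theorem~\ref{thm:strict}]
Put $\gamma=\kappa^{-1}$. Since $\gamma'$ is not constant, there are
$e,\xi\in\R^n$ such that $P(y)=\xi\cdot\gamma'(y)e$ has nonzero gradient at some
point $y_0$. Let $\chi\geqslant0$ be a nonzero test function supported in a
small ball around $\gamma(y_0)$. Put $t_j=2^{-j}$ and $\lambda_j=4^j$. For $j_0$
large, define
$$u=\sum_{j\geqslant j_0}j\,\chi(x)\,e^{i\lambda_j\xi\cdot\gamma(\kappa(x)+t_je)},
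\qquad
v=\sum_{j\geqslant j_0}j\,\chi(x)\,e^{-i\lambda_j\xi\cdot x}.$$
The $j$-th terms are $O(j)$ in $L^2$ and $O(j\lambda_j^{-1})$ in $H^{-1}$. By
interpolation, both series converge in $H^{-s}$ for all $s>0$.

\textbf{Step 1. The products exist in $U$.}
For a test function $\varphi$, consider the distribution
$$G(a,b)=\int\varphi(x)u(x-a)v(x-b)\,dx=\int\varphi(x+a)u(x)v(x+a-b)\,dx .$$
We have $\pair{(u*\rho)(v*\rho')}\varphi=\pair G{\rho\otimes\rho'}$. Expand $G$
as a double series. Up to a constant in $x$, the phase of the term $(j,l)$ is
$$\lambda_j\,\xi\cdot\gamma(\kappa(x)+t_je)-\lambda_l\,\xi\cdot x .$$
For $j\neq l$, it is non-stationary with parameter
$\max(\lambda_j,\lambda_l)$. For $j=l$, it equals
$\lambda_jt_j\bigl(P\circ\kappa+O(t_j)\bigr)$, so it is non-stationary with
parameter $\lambda_jt_j=2^j$. Each derivative in $(a,b)$ costs at most a factor
$C\lambda_l$. Hence the series converges in $C^\infty$, with bounds depending
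continuously on $\varphi$. The strict product therefore exists and is given by
$\varphi\mapsto G(0,0)$.

The same estimates show that $y\mapsto\int(\varphi_1u)(x)(\varphi_2v)(x+y)\,dx$
is a test function for all smooth $\varphi_1,\varphi_2$. So its Fourier transform
$\widehat{\varphi_1u}(-\eta)\,\widehat{\varphi_2v}(\eta)$ is integrable. Taking
$\varphi_1=e^{-i\zeta\cdot x}\varphi$ and $\varphi_2=\varphi$ gives the
existence of the Fourier product.

\textbf{Step 2. The strict product does not exist in $V$.}
Put $\tilde\chi=\chi\circ\gamma$, and take $\varphi\in\D(V)$ equal to $1$ near
$\supp\tilde\chi$. Define $\tilde G$ from $\tilde u,\tilde v$ as above. For $a,b$
small, the phase of its term $(j,l)$ is
$$\lambda_j\,\xi\cdot\gamma(y+t_je)-\lambda_l\,\xi\cdot\gamma(y+a-b).$$
The terms with $j\neq l$ again form a uniformly convergent series. For $j=l$ and
$a-b=te$, the phase is
$$\lambda_j(t_j-t)\int_0^1P\bigl(y+te+s(t_j-t)e\bigr)\,ds ,$$
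and the gradient of the integral is bounded away from zero. Now let $t=\pm t_k$.
Unless $t=t_j$, we have $|t_j-t|\geqslant t_j/2$, so the term is
$O(j^22^{-jN})$ uniformly in $k$. If $t=t_j$, the phase vanishes. Hence, as
$k\to\infty$,
$$\tilde G(0,-t_ke)=k^2\int\tilde\chi(y)\tilde\chi(y+t_ke)\,dy+O(1),\qquad
\tilde G(-t_ke,0)=O(1).$$
These point values make sense. Indeed, for fixed $k$ and $a-b$ close to
$\pm t_ke$, the terms $(j,j)$ with $j$ large are non-stationary with parameter
$\lambda_j$. So the series converges uniformly near these two points, and
$\tilde G$ is continuous there.

Choose $\rho_k,\rho_k'\geqslant0$ of integral $1$, concentrated close enough to
$0$ and to $-t_ke$ respectively. They are delta sequences, and
$$\bigl|\pair{\tilde G}{\rho_k\otimes\rho'_k+\rho'_k\otimes\rho_k}\bigr|
\longrightarrow\infty .$$
With $Q(\rho)=\pair{\tilde G}{\rho\otimes\rho}$, this pairing equals
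$4Q\bigl(\frac12(\rho_k+\rho_k')\bigr)-Q(\rho_k)-Q(\rho_k')$. So $Q$ is unbounded
along one of these three nonnegative delta sequences.
\end{proof}

\section{Appendix.}

\paragraph{From compactly supported mollifiers to Schwartz mollifiers.}
We keep the notation of section~\ref{sec:compare}. Let $\mathcal S_N$ be the
space of Schwartz functions whose moments of orders $1,\dots,N$ vanish.

\begin{lemm}\label{lem:tails}
Fix $\varphi$. If \eqref{eq:polar} holds for all $\rho_i\in\mathcal S_N\cap\D$,
then it holds for all $\rho_i\in\mathcal S_N$.
\end{lemm}

\begin{proof}
Put $L_\eps(\rho_1,\dots,\rho_m)=
\pair{R_\eps(\rho_1\otimes\dots\otimes\rho_m)}\varphi$. For fixed
$\rho_i\in\mathcal S_N\cap\D$, this is continuous in $\eps$ and converges as
$\eps\to0$. It is bounded for $\eps\geqslant1$ because $K$ has compact support.
By the Banach--Steinhaus theorem, there are $C$ and $r$ such that
$$|L_\eps(\rho_1,\dots,\rho_m)|\leqslant C\prod_i\|\rho_i\|_{C^r}$$
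for all $\eps>0$ and all $\rho_i\in\mathcal S_N$ supported in the unit ball.

If the supports lie in the ball of radius $t\geqslant1$, we replace $\eps$ by
$t\eps$ and $\rho_i$ by $t^n\rho_i(t\cdot)$, which does not change $L_\eps$.
This gives
\begin{equation}\label{eq:tail}
|L_\eps(\rho_1,\dots,\rho_m)|\leqslant Ct^{m(n+r)}\prod_i\|\rho_i\|_{C^r}.
\end{equation}

Let $(\beta_l)_{l\geqslant0}$ be a dyadic partition of unity with
$\supp\beta_l\subset\{|x|\leqslant2^{l+1}\}$. Fix test functions $e_\alpha$
supported in the unit ball such that
$\int x^{\alpha'}e_\alpha=\delta_{\alpha\alpha'}$ for
$|\alpha|,|\alpha'|\leqslant N$. For $\rho\in\mathcal S_N$, put
$$\rho^{(l)}=\beta_l\rho-\sum_{1\leqslant|\alpha|\leqslant N}
\Bigl(\int x^\alpha\beta_l\rho\Bigr)e_\alpha\ \in\ \mathcal S_N\cap\D .$$
Then $\rho=\sum_l\rho^{(l)}$ in $\mathcal S$, and $\|\rho^{(l)}\|_{C^r}$ decays
faster than any power of $2^{-l}$. Expand $L_\eps(\rho_1,\dots,\rho_m)$ by
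multilinearity. By \eqref{eq:tail} with $t=2^{1+l_1+\dots+l_m}$, the resulting
series is dominated uniformly in $\eps$. We may therefore pass to the limit term
by term.
\end{proof}

\end{document}
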